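\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\cQ{{\cal Q}}
\def\cR{{\cal R}}
\def\cK{{\cal K}}
\def\d{\mathrm{d}}
\def\wh{\widehat}
\def\wt{\widetilde}

\title{The price of dependence in robust nonparametric estimation for a semimartingale regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic function is observed in a semimartingale noise of unknown distribution. Only a bound for the variances of stochastic integrals and a bound $\psi(t)$ for the mixing coefficients are available. Under polynomial $\beta$-mixing we find, up to a constant, the robust minimax risk over every compact convex class. It is the white noise risk plus one term, which is also the price of adaptation. Consequently, white noise rates persist uniformly over convex classes in the unit ball if and only if $\psi(t)=O(t^{-1/2})$. They are attainable adaptively over all nested families if and only if $\psi(t)=O(t^{-1})$. Under strong mixing, an explicit procedure satisfies a sharp oracle inequality with no moments beyond the second. Pinsker's constant is attainable adaptively on the Sobolev balls of orders $k_1\le k\le k_2$ if and only if $\psi(t)=o(t^{-2(k_2-k_1)/(2k_2+1)})$. Otherwise a single known stationary noise rules out even adaptation in rate.
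\end{abstract}

\noindent{\sl Keywords}: Robust risk; Mixing; Convex classes; Sharp oracle inequality; Adaptation; Asymptotic efficiency.

\medskip
\noindent{\sl AMS Subject Classifications}: 62G08, 62G05, 62C20

\section{Introduction}

Let the observations be
\begin{equation}\label{model}
\d y_t=S(t)\,\d t+\d\xi_t,\qquad 0\le t\le n,
\end{equation}
where $n$ is an integer and the unknown function $S\in L_2[0,1]$ is extended with period one. The noise is a semimartingale with $\xi_0=0$. Its distribution $Q$ is unknown, but
\begin{equation}\label{var}
\E_Q\int_0^\infty f\,\d\xi=0,\qquad
\E_Q\Big(\int_0^\infty f\,\d\xi\Big)^2\le\sigma\int_0^\infty f^2\,\d t
\end{equation}
for all nonrandom bounded Borel $f$ with bounded support. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L_2[0,1]$. For an estimator $T$, a family $\cQ$ of noise distributions and a class $K$ of functions, put
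$$
\cR_Q(T,S)=\E_{Q,S}\|T-S\|^2,\qquad
\cR^*(T,S)=\sup_{Q\in\cQ}\cR_Q(T,S),
$$
and $\cR^*(T,K)=\sup_{S\in K}\cR^*(T,S)$.

Konev and Pergamenshchikov \cite{KP} studied this robust risk. They proved a sharp oracle inequality and attained Pinsker's constant \cite{Pi} adaptively on Sobolev balls. Besides \eqref{var}, they require the Fourier coefficients of the noise to have asymptotically equal variances and weakly correlated squares. Conditions of this type involve fourth moments and have been verified one noise model at a time; see \cite{BBP,PP}. This leaves open how much dependence the problem itself tolerates, and what happens for classes other than ellipsoids.

For independent data the picture is known. Local entropy determines the Gaussian minimax rate over a convex set \cite{Ne}, and second moments suffice for the same rate in a large enough sample \cite{PPN}. For mixing data, adaptive procedures were constructed in \cite{BCV,Ler,AJ} under sufficient conditions which require $\beta$-mixing faster than $t^{-2}$. Deb and Mukherjee \cite{DM} bound empirical processes under slow mixing. These papers treat other models, in which a variance bound has to be derived and is not assumed. Yang \cite{Ya} found that in random design regression with correlated errors the minimax rate is the larger of two terms, one depending on the class and one on the noise. In the present problem correlations are controlled by \eqref{var}, and the additional term depends on both.

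This paper gives matching upper and lower bounds. The main one is
\begin{equation}\label{formula}
\inf_T\cR^*(T,K)\ \asymp\ G_n(K)+\delta_n\,M_n(K,\sigma/\delta_n)
\end{equation}
for every compact convex $K$ in the unit ball. Here $G_n$ is the white noise minimax risk, $2\delta_n$ is the bound for the $\beta$-mixing coefficient at lag $n$, and $M_n$ is the minimax risk under \eqref{var} alone, which we evaluate for all symmetric classes. The second term arises because, with probability $\delta_n$, the noise can imitate a signal during the whole observation time, and \eqref{var} allows it to spend all its variance on that event. For Sobolev balls we obtain exact constants, under a condition on the strong mixing coefficients that is necessary and sufficient.

Section~\ref{s:noise} describes the noise families. Sections~\ref{s:mini}--\ref{s:eff} state the results on the minimax risk, model selection and efficiency. The oracle inequality is proved in Section~\ref{s:or}, the lower bounds in Section~\ref{s:low} and the upper bounds in Section~\ref{s:up}. The Appendix contains auxiliary lemmas.

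\section{Noise distributions}\label{s:noise}

Let $\cQ(\sigma)$ be the set of all distributions satisfying \eqref{var}. For two random elements, $\alpha$ is the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over events $A$ determined by the first and $B$ by the second. The coefficient $\beta\ge\alpha$ is the total variation distance between their joint law and the product of their laws. Let $\alpha_Q(t)$ and $\beta_Q(t)$ be the suprema over $s\ge0$ of these coefficients for $(\xi_u)_{u\le s}$ and $(\xi_u-\xi_{s+t})_{u\ge s+t}$.

Throughout, $\psi:[1,\infty)\to(0,1]$ is nonincreasing, and
$$
\cQ_\beta=\{Q\in\cQ(\sigma):\beta_Q\le\psi\}\ \subseteq\
\cQ_\alpha=\{Q\in\cQ(\sigma):\alpha_Q\le\psi\}.
$$
Both families contain the law of $\sqrt\sigma\,w$, where $w$ is a Wiener process. Both equal $\cQ(\sigma)$ if $\psi\equiv1$. Stationarity is not assumed. We set
$$
v=\sigma/n,\qquad \delta_n=\psi(n)/2.
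$$
Our estimators integrate only trigonometric polynomials over intervals, so they are defined pathwise. Two constructions will be used repeatedly.

\begin{lemma}\label{L:noise}
{\rm(i)} Let $V$ be a bounded centered random element of $L_2[0,1]$, extended periodically, with $\E(V,f)^2\le(s/n)\|f\|^2$ for all $f$. Then the law of $\xi^V_t=\int_0^{t\wedge n}V(u)\,\d u$ belongs to $\cQ(s)$.

{\rm(ii)} Let $0<\delta\le\delta_n$, let the law of $\xi$ belong to $\cQ(\sigma/\delta)$, and let $\chi$ be an independent Bernoulli variable with mean $\delta$. Then the law of $\chi\xi_{t\wedge n}$ belongs to $\cQ_\beta$.
\end{lemma}

\begin{proof}
(i) We have $\int f\,\d\xi^V=(V,\bar f)$, where $\bar f=\sum_{i=0}^{n-1}f(\cdot+i)$ and $\|\bar f\|^2\le n\int f^2$.

(ii) Condition \eqref{var} is clear. For lags $t\ge n$ the future increments vanish. For $t<n$, the joint law of past and future and the product law both give mass at least $(1-\delta)^2$ to the pair of zero paths. Their distance is therefore at most $2\delta\le\psi(t)$.
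\end{proof}

The example treated in \cite{KP} is a special case of the Ornstein--Uhlenbeck process
\begin{equation}\label{OU}
\d\xi_t=-\lambda\xi_t\,\d t+\d u_t,\qquad\lambda\ge0,
\end{equation}
where $u$ is a centered L\'evy process with $\E u_1^2\le\sigma$. Here $\int f\,\d\xi=\int\wt f\,\d u$ with $\wt f(s)=f(s)-\lambda\int_s^\infty e^{-\lambda(t-s)}f(t)\,\d t$. The Fourier multiplier of $f\mapsto\wt f$ has modulus $|x|/\sqrt{x^2+\lambda^2}\le1$, so \eqref{var} holds.

\section{Robust minimax risk}\label{s:mini}

In this section the robust risk is taken over $\cQ_\beta$. Let $\cK$ be the set of nonempty compact convex subsets of the unit ball of $L_2[0,1]$. A \emph{chain} is a subfamily of $\cK$ totally ordered by inclusion. Denote by $G_n(K)$ the minimax risk over $K$ for $\xi=\sqrt\sigma\,w$, and put
$$
M_n(K,s)=\inf_T\sup_{S\in K}\sup_{Q\in\cQ(s)}\cR_Q(T,S),\qquad
\Delta_n(K)=\delta_nM_n(K,\sigma/\delta_n).
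$$
The upper bounds use the following condition. It holds for $\psi(t)=\min(1,ct^{-a})$ with any $a,c>0$.

\medskip
\noindent${\bf H})$ {\it For some $a>0$ and $c_*\ge1$, one has $\psi(t)\le c_*t^{-a}$ and $\psi(t)\le c_*\psi(2t)$ for all $t\ge1$.}

\begin{theorem}\label{T:main}
Under ${\bf H})$ there is $C=C(\sigma,a,c_*)$ such that the following holds for all $n\ge1$ and $K\in\cK$.

{\rm(i)} The minimax risk satisfies
$$
\tfrac12\big(G_n(K)+\Delta_n(K)\big)\le\inf_T\cR^*(T,K)\le C\big(G_n(K)+\Delta_n(K)\big).
$$

{\rm(ii)} For every chain of subsets of $K$ there is one estimator $\wh S$ such that, for all its members $K'$,
$$
\cR^*(\wh S,K')\le C\big(G_n(K')+\Delta_n(K)+1/n\big).
$$

{\rm(iii)} If $K=-K$, every estimator satisfies
$$
\cR^*(T,0)\ge\Delta_n(K)/8-\delta_n\cR^*(T,K).
$$
The lower bounds in {\rm(i)} and {\rm(iii)} do not require ${\bf H})$.
\end{theorem}

Part (iii) explains the term $\Delta_n(K)$ in (ii). An estimator whose risk on $K$ is below $M_n(K,\sigma/\delta_n)/16$ pays $\Delta_n(K)/16$ even at $S=0$.

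To evaluate $M_n$, define
$$
\omega(K,u)=\sup\big\{\E\|V\|^2:\ V\in K\ \mbox{a.s.},\ \ \E(V,f)^2\le u\|f\|^2\ \mbox{for all }f\big\}.
$$
Let $\phi_1=1$, $\phi_{2j}(t)=\sqrt2\cos2\pi jt$, $\phi_{2j+1}(t)=\sqrt2\sin2\pi jt$, and $\theta_j=(S,\phi_j)$. For weights $\gamma=(\gamma_j)$ set
$$
\wh\theta_j=\frac1n\int_0^n\phi_j\,\d y,\qquad
\wh S_\gamma=\sum_j\gamma_j\wh\theta_j\phi_j .
$$
For each of the families $\cQ(\sigma)$, $\cQ_\alpha$, $\cQ_\beta$,
\begin{equation}\label{lin}
\cR^*(\wh S_\gamma,S)=\sum_j\big((1-\gamma_j)^2\theta_j^2+v\gamma_j^2\big).
\end{equation}

\begin{theorem}\label{T:full}
{\rm(i)} If $K=-K\in\cK$, then
$$
\tfrac12\,\omega(K,s/n)\le M_n(K,s)\le4\,\omega(K,s/n).
$$

{\rm(ii)} If $K=\{S:\sum a_j\theta_j^2\le r\}$ with $0<a_j\uparrow\infty$, then $M_n(K,\sigma)=\inf_\gamma\cR^*(\wh S_\gamma,K)$ for every $n$.
\end{theorem}

Thus under \eqref{var} alone Pinsker's linear filter is exactly minimax among all estimators. Theorems~\ref{T:main} and~\ref{T:full} lead to two universal thresholds.

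\begin{corollary}\label{C:thr}
Let $\psi$ be arbitrary.

{\rm(a)} There is $C$ such that $\inf_T\cR^*(T,K)\le C\,G_n(K)$ for all $n$ and all $K\in\cK$ if and only if $\psi(t)=O(t^{-1/2})$.

{\rm(b)} There is $C$ such that, for every $n$ and every chain, one estimator satisfies $\cR^*(\wh S,K')\le C(G_n(K')+1/n)$ on all members $K'$ if and only if $\psi(t)=O(t^{-1})$.
\end{corollary}

\begin{remark}\rm
Let $K$ consist of the functions for which $\sup|S|$ plus the total variation is at most one. Then $G_n(K)\asymp n^{-2/3}$ \cite{DJ}. Also $\omega(K,u)\asymp\min(1,\sqrt u)$. Indeed, let $m=\lceil u^{-1/2}\rceil$. The bound $|\theta_j|\le C/j$ gives $\omega\le mu+C/m$. For the lower bound, take $V$ to be one third of the indicator of a random cell among $m$ equal cells. So for $\psi(t)=t^{-a}$ the robust minimax rate is $n^{-\min(2/3,\,(1+a)/2)}$.
\end{remark}

\section{Model selection}

The estimators of Theorem~\ref{T:main} are built from nets and lose a constant factor. For weighted least squares we give an explicit procedure without this loss.

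Let $n\ge8$, $0<\rho\le1$ and $l=\lfloor n/3\rfloor\ge n/4$. Besides $\wh\theta_j$ we use
$$
\theta_j'=\frac1l\int_0^l\phi_j\,\d y,\qquad
\theta_j''=\frac1l\int_{n-l}^n\phi_j\,\d y .
$$
Put $j_1=1$ and $j_{b+1}=j_b+\lceil\rho j_b\rceil$. Divide $\{1,\dots,n\}$ into the blocks $B_b=\{j\le n:j_b\le j<j_{b+1}\}$. Let $\wh c_b$ be the smallest minimizer on $[0,1]$ of the cost function
\begin{equation}\label{cost}
J_b(c)=\sum_{j\in B_b}\Big(c^2\,\wh\theta_j^{\,2}-2c\,\theta_j'\theta_j''+\rho\,c\,(\theta_j'-\theta_j'')^2\Big).
\end{equation}
Given numbers $D_b\in(0,\infty]$, project $\wh c_b\sum_{j\in B_b}\wh\theta_j\phi_j$ onto the ball $\{\|f\|^2\le D_b\}$. The estimator $\wh S_*$ is the sum of these projections over $b$. It does not use $\sigma$.

Blockwise shrinkage and its comparison with monotone weights come from \cite{EP,CT}. Weights computed from two halves of a data set are familiar in electron microscopy \cite{RH}.

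Let $\Gamma$ be the set of all nonincreasing sequences in $[0,1]$ that vanish for $j>n$.

\begin{theorem}\label{T:or}
For every $Q\in\cQ(\sigma)$ and every $S$ with $\sum_{j\in B_b}\theta_j^2\le D_b$ for all $b$,
\begin{equation}\label{oracle}
\cR_Q(\wh S_*,S)\le(1+33\rho)\min_{\gamma\in\Gamma}\cR^*(\wh S_\gamma,S)+\frac{78\,\sigma\ln n}{\rho^2n}+\Psi_Q,
\end{equation}
where, with the convention $0\cdot\infty=0$,
$$
\Psi_Q=\sum_b\min\Big(\frac{8\sigma|B_b|}n,\ \frac{512}{\rho^2}\,\alpha_Q(n/3)\,D_b\Big).
$$
For the process \eqref{OU}, inequality \eqref{oracle} also holds with $\Psi_Q=68\sigma/(\rho n)$.
\end{theorem}

In the last assertion one may take $D_b=\infty$. It needs neither fourth moments nor bounds on $\lambda$ or on the jump intensity.

\section{Robust asymptotic efficiency}\label{s:eff}

For real $k,r>0$ let $W^k_r=\{S:\sum_j(\pi j)^{2k}\theta_j^2\le r\}$. Pinsker's constant for this ball is
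$$
R^*_{k,r}=\big((2k+1)r\big)^{1/(2k+1)}\Big(\frac{\sigma k}{\pi(k+1)}\Big)^{2k/(2k+1)}.
$$
Since the families contain the Wiener law, no estimator can improve on it (Lemma~\ref{A:Pi}).

\begin{theorem}\label{T:eff}
Let $0<k_1<k_2$ and $a_*=2(k_2-k_1)/(2k_2+1)$. Take the robust risk over either $\cQ_\alpha$ or $\cQ_\beta$. The following are equivalent.

{\rm(a)} $t^{a_*}\psi(t)\to0$ as $t\to\infty$.

{\rm(b)} There are estimators $T_n$ such that, for all $k\in[k_1,k_2]$ and $r>0$,
\begin{equation}\label{eff}
\lim_{n\to\infty}n^{2k/(2k+1)}\,\cR^*(T_n,W^k_r)=R^*_{k,r}.
\end{equation}

{\rm(c)} For each $Q\in\cQ_\beta$ with stationary increments there are estimators $T_n$, which may depend on $Q$, with $\sup_{S\in W^k_r}\cR_Q(T_n,S)=O(n^{-2k/(2k+1)})$ for $k\in\{k_1,k_2\}$ and all $r>0$.

Moreover, \eqref{eff} is attainable for all $k,r>0$ simultaneously if and only if $\psi(t)=O(t^{-1+\varepsilon})$ for every $\varepsilon>0$. It is then attained by $\wh S_*$ with $\rho=1/\ln n$ and $D_b=\ln n$.
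\end{theorem}

In particular, \eqref{var} alone does not permit adaptation between any two orders of smoothness.

\begin{proof}
Clearly (b) implies (c). That (c) implies (a) is proved in Section~\ref{ss:stat}.

Assume (a) and take $D_b=\rho^{-1}j_b^{-2k_1}$. If $k\ge k_1$ and $\rho\le1/r$, Theorem~\ref{T:or} applies to all $S\in W^k_r$. Put $x=(n\psi(n/3))^{1/(2k_1+1)}$. The blocks with $j_b\le x$ have total size at most $2x$. Since $j_{b+1}\ge(1+\rho)j_b$, we have $\sum_{j_b>x}j_b^{-2k_1}\le Cx^{-2k_1}/\rho$. So the last two terms in \eqref{oracle} are at most $C\rho^{-4}(\ln n+x)/n$, uniformly over $\cQ_\alpha$.

By (a), $x=o(n^{1/(2k_2+1)})$. If $\rho=\rho_n\to0$ slowly enough, these terms are $o(n^{-2k_2/(2k_2+1)})$. Pinsker's weights belong to $\Gamma$ for large $n$, so Lemma~\ref{A:Pi} gives \eqref{eff}.

For $\rho=1/\ln n$ and $D_b=\ln n$ there are $O(\ln^2n)$ blocks, and the two terms are $O(n^{-1}\ln^3n+\psi(n/3)\ln^5n)$. This proves sufficiency in the last assertion. Necessity follows from (a), since $a_*$ can be arbitrarily close to one.
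\end{proof}

\section{Proof of Theorem~\ref{T:or}}\label{s:or}

Dependence enters through a single random variable in each block.

\begin{lemma}\label{L:U}
Let $\eta',\eta''$ be random vectors in $\mathbb R^m$ with second moment matrices at most $sI$ and with strong mixing coefficient $\alpha$. Put
$$
U=\big(2|(\eta',\eta'')|-\rho|\eta'-\eta''|^2\big)_+ .
$$
Then $\E\min(U,4D)\le4s/\rho+\min(2ms,\,512\,\alpha D/\rho^2)$ for all $D\in(0,\infty]$.
\end{lemma}

\begin{proof}
First, $\E U\le2\E|\eta'||\eta''|\le2ms$. By monotone convergence we may now assume $D<\infty$. Let $p\le q$ be the lengths of the two vectors and $\kappa$ the absolute cosine of the angle between them, with $\kappa=0$ if $p=0$. Then
\begin{equation}\label{Ub}
U\le(4\kappa pq-\rho q^2)_+\le4\kappa^2p^2/\rho,
\end{equation}
and $U=0$ unless $\kappa>\rho/4$. Put $x^2=16D/\rho$ and $F(h)=\min(|h|,x)\,hh^\top/|h|^2$, with $F(0)=0$. It follows that
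$$
\min(U,4D)\le\frac4\rho\,\kappa^2\min(p^2,x^2)\le\frac4\rho\,{\rm tr}\big(F(\eta')F(\eta'')\big).
$$
The Hilbert--Schmidt norm of $F$ is at most $x$. By Lemma~\ref{A:cov}, making $\eta'$ and $\eta''$ independent changes the expectation of the trace by at most $8\alpha x^2$. The trace itself is at most
$$
\frac{(\eta',\eta'')^2}{|\eta'||\eta''|}\le\frac{(\eta',\eta'')^2}{2|\eta'|^2}+\frac{(\eta',\eta'')^2}{2|\eta''|^2}.
$$
For independent vectors the right side has expectation at most $s$.
\end{proof}

Fix a block, of size $m$. Let $\theta$ be the vector of its coefficients, and let $X=\theta+\eta$, $X'=\theta+\eta'$, $X''=\theta+\eta''$ be the vectors of $\wh\theta_j$, $\theta_j'$, $\theta_j''$. Put $\Pi=|\eta'-\eta''|^2$. By \eqref{var}, the covariance of $\eta$ is at most $vI$, those of $\eta'$ and $\eta''$ are at most $4vI$, and $\E\Pi\le8mv$. From \eqref{cost},
$$
|cX-\theta|^2=J_b(c)+|\theta|^2+2cW-\rho c\Pi,\qquad
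W=(\eta',\eta'')+(\theta,\eta'+\eta''-\eta).
$$
Fix $c\in[0,1]$ and put $t=\wh c_b-c$. As $\wh c_b$ minimizes a convex quadratic on an interval, $J_b(\wh c_b)\le J_b(c)-t^2|X|^2$. Hence
$$
|\wh c_bX-\theta|^2\le|cX-\theta|^2+2tW-t^2|X|^2-\rho t\Pi .
$$
Since $|t|\le1$ and $|t|-t\le2c$, we have $2t(\eta',\eta'')-\rho t\Pi\le U+2\rho c\Pi$.

Write $\theta=|\theta|e$ with a nonrandom unit vector $e$, and set $z=(e,\eta)$ and $z_*=(e,\eta'+\eta''-\eta)$. Then $|\theta|\le|X|+|z|$, so
$$
2t|\theta|z_*-t^2|X|^2\le z_*^2+2|zz_*|=:Z .
$$
By \eqref{var}, $\E z^2\le v$ and $\E z_*^2\le\sigma(2/l-3/n)\le5v$. Thus $\E Z\le10v$.

The projection does not increase the loss and makes it at most $4D_b$. The loss of $\wh S_*$ in this block is therefore at most
\begin{equation}\label{path}
|cX-\theta|^2+2\rho c\Pi+Z+\min(U,4D_b).
\end{equation}
Choose $c=|\theta|^2/(|\theta|^2+mv)$. It minimizes $(1-c)^2|\theta|^2+c^2mv$, and the minimum equals $cmv$. So the first two terms of \eqref{path} have expectation at most $1+16\rho$ times this minimum.

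Given $\gamma\in\Gamma$, put $\bar\gamma_j=\gamma_{j_b}$ on $B_b$ and $\bar\gamma_j=0$ for $j>n$. This does not increase the bias in \eqref{lin}. Every element of $B_b$ is less than $(1+\rho)j_b$, so
$$
\#\{j:\bar\gamma_j^2>u\}\le(1+\rho)\,\#\{j:\gamma_j^2>u\},\qquad u>0 .
$$
Integration gives $\sum\bar\gamma_j^2\le(1+\rho)\sum\gamma_j^2$. Thus the sum of the blockwise minima and of $\sum_{j>n}\theta_j^2$ is at most $(1+\rho)\cR^*(\wh S_\gamma,S)$. There are at most $1+\ln n/\ln(1+\rho)\le3\rho^{-1}\ln n$ blocks. Summing \eqref{path} and applying Lemma~\ref{L:U} with $s=4v$ proves \eqref{oracle}.

For the process \eqref{OU} we have $\eta''=\xi_{n-l}\,g+\wt\eta$, where $g_j=-\lambda l^{-1}\int_0^le^{-\lambda t}\phi_j(t)\,\d t$. The vector $\wt\eta$ is centered, is independent of $(\eta',\xi_{n-l})$, and has covariance at most $4vI$. By \eqref{Ub},
$$
\E U\le\frac4\rho\,\E\frac{(\eta',\eta'')^2}{|\eta'|^2}\le\frac4\rho\Big(4v+\E\xi_{n-l}^2\sum_{j\in B_b}g_j^2\Big).
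$$
For $\lambda=0$ we have $g=0$. For $\lambda>0$, Parseval's identity gives
$$
\sum_{j\ge1}g_j^2\le l^{-2}\,\frac\lambda2\coth\frac\lambda2\le l^{-2}(1+\lambda/2),
$$
while $\E\xi_{n-l}^2\le\sigma\min(n,1/(2\lambda))$. The product is at most $\sigma(n+1/4)/l^2\le17v$. This proves the last assertion. \qed

\section{Lower bounds}\label{s:low}

\subsection{Lower bounds in Theorems~\ref{T:main} and~\ref{T:full}}

Let $K=-K$ and let $V$ be admissible in the definition of $\omega(K,s/n)$. After multiplication by a random sign it is centered. Let $V'$ be an independent copy. Take $S=V$ and the noise $\xi^{V'}$ of Lemma~\ref{L:noise}. The observation depends only on $V+V'$, so by symmetry
$$
\E\|T-V\|^2=\tfrac12\E\big(\|T-V\|^2+\|T-V'\|^2\big)\ge\tfrac14\E\|V-V'\|^2=\tfrac12\E\|V\|^2 .
$$
This is the lower bound in Theorem~\ref{T:full}(i).

For Theorem~\ref{T:full}(ii), take $\tau$ from Lemma~\ref{A:Pi} and let $\theta_j=\pm\tau_j$ with independent uniform signs. Given $\theta$, let the $X_j$, for $\tau_j\ne0$, be independent with values $\pm\sqrt{\tau_j^2+v}$ and means $\theta_j$. Their variances equal $v$. So for each $\theta$ the function $V=\sum(X_j-\theta_j)\phi_j$ defines a noise in $\cQ(\sigma)$, and the observation depends only on $X$. Bayes' formula gives $\E(\theta_j|X)=\tau_j^2X_j/(\tau_j^2+v)$. The Bayes risk is $\sum v\tau_j^2/(v+\tau_j^2)$, which is the linear minimax risk. The opposite inequality follows from \eqref{lin}.

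Lemma~\ref{L:noise}(ii) shows that $\cR^*(T,S)\ge\delta_n\cR_Q(T,S)$ for all $Q\in\cQ(\sigma/\delta_n)$. Hence $\cR^*(T,K)\ge\Delta_n(K)$. The Wiener law gives $\cR^*(T,K)\ge G_n(K)$. This proves the lower bound in Theorem~\ref{T:main}(i).

Finally, let $K=-K$ and $0<\delta\le\delta_n$, and let $V$ be centered and admissible for $\omega(K,v/\delta)$. Write $T_V$ for the value of $T$ at the observation $\xi^V$. The zero noise belongs to $\cQ_\beta$, so $\|T_V-V\|^2\le\cR^*(T,K)$. The noise $\chi\xi^V$ gives $\cR^*(T,0)\ge\delta\,\E\|T_V\|^2$. Since $\|T_V\|^2\ge\|V\|^2/2-\|T_V-V\|^2$,
\begin{equation}\label{zero}
\cR^*(T,0)\ge\delta\big(\omega(K,v/\delta)/2-\cR^*(T,K)\big).
\end{equation}
With the bound $M_n\le4\omega$ from Section~\ref{ss:wls}, this proves Theorem~\ref{T:main}(iii).

\subsection{A stationary noise that excludes adaptation}\label{ss:stat}

Suppose that (a) of Theorem~\ref{T:eff} fails. By monotonicity there is $c_0>0$ with $\psi(2n)\ge6c_0n^{-a_*}$ for infinitely many integers $n$. Let $(h_i)$ be a sequence of positive integers in which each positive integer occurs infinitely often. Choose $n_1<n_2<\dots$ among these $n$, and put
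$$
p_i=c_0n_i^{-a_*},\quad m_i=h_i\lceil n_i^{1/(2k_2+1)}\rceil,\quad
L_i=2n_i,\quad \tau_i^2=\frac{\sigma}{4p_in_i}.
$$
We take the $n_i$ so sparse that $p_{i+1}\le p_i/2$ and $m_{i+1}\ge2m_i$. Note that $p_i\le1/6$. With independent uniform phases $\varphi_j$, let
$$
V_i(t)=\tau_i\sum_{m_i<j\le2m_i}\sqrt2\cos(2\pi jt+\varphi_j).
$$
An \emph{impulse of type $i$} is an independent copy of $V_i$ multiplied by the indicator of $[s,s+L_i]$. The starting points $s$ form a Poisson process on $\mathbb R$ of intensity $p_i/L_i$, independently for different $i$. Almost surely, only finitely many impulses meet any bounded interval. Let $Z$ be the sum of all impulses, and let $Q$ be the law of
$$
\xi_t=\sqrt{\sigma/2}\;w_t+\int_0^tZ(u)\,\d u,
$$
with $w$ independent of $Z$. This is a continuous semimartingale with stationary increments.

\emph{Condition \eqref{var}.} The sum of the impulses of type $i$ is centered, with covariance function $p_i\tau_i^2(1-|t|/L_i)_+\sum_j\cos2\pi jt$. Its Fourier transform is
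$$
g_i(x)=\frac{\sigma}{4L_i}\sum_{m_i<|j|\le2m_i}F_{L_i}(x-2\pi j),\qquad
F_L(x)=\frac{4\sin^2(Lx/2)}{Lx^2}.
$$
For integer $L$, the sum $\sum_{j\in\mathbb Z}F_L(x-2\pi j)$ is the Fej\'er kernel and is at most $L$. Without the integer $j$ nearest to $x/2\pi$, it is at most $8L^{-1}\pi^{-2}\sum_{q\ge1}(2q-1)^{-2}=1/L$. The frequency ranges of different types are disjoint, so
$$
\sum_ig_i\le\frac\sigma4\Big(1+\sum_iL_i^{-2}\Big)\le\frac\sigma2 .
$$
Plancherel's identity now gives \eqref{var}.

\emph{Mixing.} Let $i$ be the first index with $L_i\ge t$. The probability that some impulse meets both $[0,s]$ and $[s+t,\infty)$ is at most $\sum_{j\ge i}p_j\le2p_i$. After such impulses are deleted, past and future are independent. The deletion changes the joint law and each marginal by at most $2p_i$ in total variation. So $\beta_Q(t)\le6p_i\le\psi(L_i)\le\psi(t)$, and $Q\in\cQ_\beta$.

\emph{Risk.} Suppose that $T_n$ are as in (c). Fix $h$ and let $n=n_i\to\infty$ along the indices with $h_i=h$. As $1-a_*=(2k_1+1)/(2k_2+1)$, the numbers $(5\pi m_i)^{2k_1}m_i\tau_i^2$ are bounded by some $r=r(h)$. Hence $V_i\in W^{k_1}_r$. Also
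$$
\|V_i\|^2=m_i\tau_i^2\ge c\,n^{-2k_1/(2k_2+1)},
$$
so that $R_i:=\sup_{S\in W^{k_1}_r}\cR_Q(T_n,S)=o(m_i\tau_i^2)$.

Let $T^\circ$ be the value of $T_n$ when the signal is an independent $V_i$ and the impulses of type $i$ are removed from the noise. With probability $e^{-3p_i/2}\ge1/2$, no impulse of type $i$ meets $[0,n]$. Therefore $\E\|T^\circ-V_i\|^2\le2R_i$. With probability $(p_i/2)e^{-3p_i/2}\ge p_i/4$, exactly one such impulse meets $[0,n]$, and it covers this interval. Therefore, for large $i$,
$$
\cR_Q(T_n,0)\ge\frac{p_i}4\,\E\|T^\circ\|^2\ge\frac{p_i}4\Big(\frac{m_i\tau_i^2}2-2R_i\Big)
\ge\frac{\sigma m_i}{64\,n}\ge\frac{\sigma h}{64}\,n^{-2k_2/(2k_2+1)}.
$$
Since $h$ is arbitrary, this contradicts (c) for $k=k_2$. \qed

\section{Upper bounds}\label{s:up}

\subsection{Arbitrary dependence}\label{ss:wls}

We finish the proof of Theorem~\ref{T:full}(i) by a duality argument, similar to the proof of Pietsch's domination theorem. Put $u=s/n$. Let $A$ range over the convex cone of finite sums $\sum_if_i\otimes f_i$ with trigonometric polynomials $f_i$. Then
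$$
\omega(K,u)=\sup_\mu\inf_A\Big\{\int\big(\|h\|^2-(Ah,h)\big)\mu(\d h)+u\,{\rm tr}A\Big\},
$$
where $\mu$ ranges over the weakly compact convex set of probability measures on $K$. The expression is affine in each variable and continuous in $\mu$. By the minimax theorem,
$$
\omega(K,u)=\inf_A\{b(A)+u\,{\rm tr}A\},\qquad
b(A)=\max_{h\in K}\big(\|h\|^2-(Ah,h)\big)\ge0 .
$$
Let $T$ be a measurable minimizer of $\sum_i\big(n^{-1}\int_0^nf_i\,\d y-(f_i,g)\big)^2$ over $g\in K$. Projection onto a convex set is a contraction, so $\E(A(T-S),T-S)\le u\,{\rm tr}A$ for $S\in K$ and $Q\in\cQ(s)$. As $(T-S)/2\in K$, we get $\E\|T-S\|^2\le4b(A)+u\,{\rm tr}A$. Hence $M_n(K,s)\le4\omega(K,u)$. \qed

\medskip
The next lemma shows that an estimator designed for the noise level $\sigma/\delta$ provides a confidence ball at the noise level $\sigma$.

\begin{lemma}\label{L:ball}
Let $0<\delta\le1$ and $M>0$. Suppose that $\cR_{Q'}(T,S)\le M$ for all $Q'\in\cQ(\sigma/\delta)$. Then for all $Q\in\cQ(\sigma)$,
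$$
\E_{Q,S}\big(\|T-S\|^2;\ \|T-S\|^2>2M\big)\le2\delta M .
$$
\end{lemma}

\begin{proof}
Let $B=\{\|T-S\|^2>2M\}$ have probability $p>0$, and put $q=\min(1,p/\delta)$. Under $Q(\cdot|B)\ll Q$ the noise is still a semimartingale, with the same integrals. Multiply it by an independent variable equal to $\pm1$ with probability $q/2$ each and to $0$ otherwise. The new noise is centered, and it belongs to $\cQ(\sigma/\delta)$ because $q/p\le1/\delta$. Thus
$$
M\ge\frac q2\,\E_{Q,S}\big(\|T-S\|^2\,\big|\,B\big)>qM .
$$
So $q<1$, that is, $q=p/\delta$. The first inequality is then the assertion.
\end{proof}

\subsection{Mixing noise}

From now on ${\bf H})$ holds, and constants depend only on $\sigma$, $a$ and $c_*$.

\begin{proposition}\label{P:trunc}
For every chain there is an estimator $\wt S$ with values in the unit ball such that, for all members $K'$, all $S\in K'$, $Q\in\cQ_\beta$ and $x>0$,
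$$
\E_{Q,S}\min\big(\|\wt S-S\|^2,x\big)\le C\big(G_n(K')+1/n+\delta_nx\big).
$$
\end{proposition}

The construction combines estimation by testing \cite{Bi}, median-of-means tests \cite{LO,LM} and Lepski's rule \cite{Lep}. These tests use short time blocks. We couple at three time scales so that only the coefficient at lag $n$ remains in the bound.

\begin{proof}
Fix the least odd $J\ge6/a$. Place in $[0,n]$ a total of $J$ windows of length $n'=\lfloor n/(2J)\rfloor$, separated by gaps of that length. For $i\ge0$ put
$$
r_i=2^i\sqrt v,\qquad N_i=4^{i+3},\qquad
L_i=\Big\lfloor\frac{n'}{4N_i}\Big\rfloor=\Big\lfloor\frac{\sigma}{512Jr_i^2}\Big\rfloor .
$$
Let $I$ be the first $i$ with $L_i<(16c_*)^{1/a}$. Then $r_I\ge c$. If $I=0$, then $n\le C$ and $\wt S=0$ suffices. Otherwise $I\le\log_2n$, and for $i<I$,
\begin{equation}\label{scales}
\psi(L_i)\le1/16,\qquad L_ir_i^2\ge c,\qquad N_iL_i\ge cn .
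\end{equation}
Steps 1--4 concern one window. In Steps 1--3 we fix $i<I$ and write $r,N,L$ for $r_i,N_i,L_i$.

\emph{Step 1: entropy.} Let $K_i$ be the union of the members $K'$ with $G_n(K')<r^2/8$. It is convex. Let $F$ be a finite $r$-separated subset of $K_i$ inside a ball of radius $2r$. Then $F$ lies in one such member. In white noise, by Markov's inequality, some estimator identifies each point of $F$ with probability at least $1/2$. The Kullback divergences from the points of $F$ to the centre of the ball are at most $2r^2/v$. Fano's inequality gives $\frac12\ln|F|\le2\cdot4^i+\ln2$, whence $|F|\le2^{N/4}$.

Contraction towards the centre gives the same bound for $s$-separated subsets of $K_i$ in balls of radius $2s$ centred in $K_i$, for all $s\ge r$. By induction on $q\ge1$, an $r$-separated subset of $K_i$ has at most $2^{qN/4}$ points in a ball of radius $2^qr$ centred in $K_i$.

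Take a maximal $r$-separated subset of $K_i$, which is thus finite. Replace each point by a Fourier partial sum within $r/2$ of it, and call the resulting set $F_i$. For $S\in K_i$ there is $f^\circ\in F_i$ with $\|f^\circ-S\|\le2r$. At most $2^{(q+2)N/4}$ points of $F_i$ lie within $2^{q+1}r$ of $f^\circ$.

\emph{Step 2: coupling.} Place in the window $\sqrt N$ groups, each of $\sqrt N$ time blocks of length $L$. The gaps are $L$ within a group and at least $2L\sqrt N$ between groups. This takes time at most $4NL\le n'$.

Apply Lemma~\ref{A:Be} to the noise increments of the groups. Then apply it inside each of the independent copies of the groups, with independent auxiliary randomization. We obtain $N$ independent copies of the blocks. Let $\Omega_i$ be the event that at most $N/4$ blocks differ from their copies.

By Markov's inequality, the first coupling changes more than $1/8$ of the groups with probability at most $8\psi(2L\sqrt N)$. The fractions of blocks changed by the second coupling in the different groups are independent, with means at most $\psi(L)\le1/16$. The inequalities of Markov and Hoeffding yield
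$$
\P(\Omega_i^c)\le8\psi(2L\sqrt N)+\min\big(8\psi(L),\,e^{-\sqrt N/128}\big)\le Cn^{-a/2}.
$$
In the last step we used \eqref{scales}: $L\sqrt N\ge c\sqrt n$, and either $L\ge\sqrt n$ or $N\ge c\sqrt n$.

\emph{Step 3: tests.} For $f,g\in F_i$, a time block $B$ votes for $g$ against $f$ if
$$
\frac1L\int_B(g-f)\,\d y\ge\frac{\|g\|^2-\|f\|^2}2 .
$$
Say that $g$ beats $f$ if it receives at least $N/2$ votes. In every pair, at least one element beats the other. Let $f_i$ minimize $d(f)=\max\{\|g-f\|:g\mbox{ beats }f\}$ over $F_i$. Then $\|f_i-f^\circ\|\le d(f^\circ)$. If $K_i$ is empty, put $f_i=0$.

Let $S\in K_i$, $q\ge3$ and $2^qr<h:=\|g-f^\circ\|\le2^{q+1}r$. In the vote for $g$ against $f^\circ$, the left side minus the right side has mean
$$
(g-f^\circ,S-f^\circ)-h^2/2\le-h^2/4
$$
and variance at most $\sigma h^2/L$. By \eqref{scales}, a vote has probability at most $16\sigma/(Lh^2)\le C4^{-q}$. On $\Omega_i$, if $g$ beats $f^\circ$, at least $N/4$ of the independent copies vote for $g$. The probability that this happens for some $g$ in the given range is at most
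$$
2^{(q+2)N/4}\,2^N\,(C4^{-q})^{N/4}=(64\,C\,2^{-q})^{N/4}.
$$
Summation over $q$ gives a constant $C_1$ such that
\begin{equation}\label{tail}
\P\big(\|f_i-S\|>zr_i,\ \Omega_i\big)\le(C_1/z)^{N_i/4},\qquad z>0,\quad S\in K_i .
\end{equation}

\emph{Step 4: choice of the level.} Put $f_I=0$ and take a constant $C_2\ge2C_1$ with $C_2r_I\ge1$. Let $g$ be the first $f_i$ such that $\|f_i-f_j\|\le2C_2r_j$ for all $j$ with $i<j\le I$.

Let $S\in K'$. Let $i_0$ be the first $i<I$ with $r_i^2>8G_n(K')$, or $i_0=I$ if there is none. Then $r_{i_0}^2\le32G_n(K')+v$. Let $i_1\ge i_0$ be the least index such that $\|f_j-S\|\le C_2r_j$ for all $i_1\le j\le I$. It exists because $\|S\|\le1$. The definition of $g$ gives $\|g-S\|\le3C_2r_{i_1}$.

Put $\Omega=\bigcap_{i<I}\Omega_i$. By \eqref{tail}, $\P(i_1=j+1,\Omega)\le2^{-N_j/4}$ for $i_0\le j<I$. Since $\sum_j4^j2^{-N_j/4}<\infty$,
\begin{equation}\label{window}
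\E\big(\|g-S\|^2;\Omega\big)\le C\big(G_n(K')+1/n\big),\qquad\P(\Omega^c)\le Cn^{-a/3}.
\end{equation}

\emph{Step 5: median of the windows.} Let $g_1,\dots,g_J$ be these estimators for the $J$ windows. Let $\wt S$ be the $g_j$ for which the median of $\|g_j-g_1\|,\dots,\|g_j-g_J\|$ is least. Two majorities intersect, so $\|\wt S-S\|\le3\mu$, where $\mu\le2$ is the median of the errors $\|g_j-S\|$.

By Lemma~\ref{A:Be} and ${\bf H})$, the windows coincide with independent copies outside an event of probability $J\psi(n')\le C\delta_n$. This event contributes at most $C\delta_nx$. For the copies, construct the events $\Omega$ independently. A majority of them fail with probability at most $2^J(Cn^{-a/3})^{J/2}\le C/n$. Otherwise $\mu^2$ is at most the sum of the squared errors over the windows in which $\Omega$ holds. Now \eqref{window} completes the proof.
\end{proof}

\subsection{Proof of the upper bounds in Theorem~\ref{T:main}}

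We may assume that $K$ is not a point. Put $M=2M_n(K,\sigma/\delta_n)>0$, and choose $T$ with risk at most $M$ for all $S\in K$ and $Q\in\cQ(\sigma/\delta_n)$. Let $\wh S$ be the projection of $\wt S$ onto the ball with centre $T$ and radius $\sqrt{2M}$.

If $S$ lies in this ball, then $\|\wh S-S\|^2\le\min(\|\wt S-S\|^2,8M)$. If not, then $\|\wh S-S\|\le2\|T-S\|$. Proposition~\ref{P:trunc} and Lemma~\ref{L:ball} give
$$
\cR^*(\wh S,K')\le C\big(G_n(K')+1/n+8\delta_nM\big)+8\delta_nM,
$$
which is (ii).

Two points on a segment in $K$ give $G_n(K)\ge c\min(v,{\rm diam}^2K)$. If ${\rm diam}^2K\ge v$, then (i) follows from (ii) for the chain $\{K\}$. Otherwise it holds for a constant estimator. \qed

\subsection{Proof of Corollary~\ref{C:thr}}

For sufficiency, enlarge $\psi$ to $\min(1,ct^{-1/2})$ or to $\min(1,c/t)$, so that ${\bf H})$ holds. Then (a) follows from Theorem~\ref{T:main}(i) and Lemma~\ref{A:width}, and (b) from Proposition~\ref{P:trunc} with $x=4$.

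For necessity, let $\psi$ be arbitrary and $0<\delta\le\delta_n$. Let $K$ be the convex hull of $\pm\phi_1,\dots,\pm\phi_d$, where $d=\lceil\delta/v\rceil$. The uniform law on the vertices shows that $\omega(K,v/\delta)=1$.

Soft thresholding at the level $z\sqrt v$ estimates a Gaussian mean $\theta_j$ with risk at most $ve^{-z^2/2}+\min(\theta_j^2,(1+z^2)v)$; see \cite{DJ0}. Hence
$$
G_n(K)\le(\delta+v)e^{-z^2/2}+\sqrt{(1+z^2)v},\qquad z\ge0 .
$$
If $\sqrt n\,\delta_n\to\infty$ along a subsequence, take $\delta=\delta_n$. Then $G_n(K)=o(\delta_n)$, while $\Delta_n(K)\ge\delta_n/2$ by Theorem~\ref{T:full}. So the bound in (a) fails.

If $n\delta_n$ is unbounded, choose $\delta\le\delta_n$ with $\delta\to0$ and $n\delta\to\infty$ along a subsequence. Then $G_n(K)\to0$. An estimator as in (b) for the chain $\{0\}\subset K$ would have $\cR^*(T,K)\to0$ and $\cR^*(T,0)\le C/n$. This contradicts \eqref{zero}. \qed

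\appendix
\section{Appendix}

\subsection{Known results}

\begin{lemma}[Berbee \cite{Be}]\label{A:Be}
Let $X_1,\dots,X_N$ be random elements of Polish spaces. Suppose that for every $i$ the $\beta$-coefficient between $(X_1,\dots,X_{i-1})$ and $X_i$ is at most $\beta$. Then, on an extended probability space, there are independent $X_i^*$ distributed as $X_i$ with $\P(X_i\ne X_i^*)\le\beta$.
\end{lemma}

\begin{lemma}[cf. Dehling and Philipp \cite{DP}]\label{A:cov}
If random vectors $F,F'$ in a Euclidean space have norms at most $x$ and strong mixing coefficient $\alpha$, then $|\E(F,F')-(\E F,\E F')|\le8\alpha x^2$.
\end{lemma}

\begin{proof}
By approximation, assume that the vectors take finitely many values, on events $A_i$ and $B_j$. Put $a_{ij}=\P(A_i\cap B_j)-\P(A_i)\P(B_j)$. Then $|\sum a_{ij}s_it_j|\le4\alpha$ for all signs $s_i,t_j$. By Grothendieck's inequality, replacing the signs by vectors of the unit ball increases this bound by a factor less than $2$.
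\end{proof}

\begin{lemma}[Pinsker \cite{Pi}]\label{A:Pi}
Let $K=\{S:\sum a_j\theta_j^2\le r\}$ with $0<a_j\uparrow\infty$. There is a finitely supported $\tau$ with $\sum a_j\tau_j^2\le r$ such that
$$
\inf_\gamma\cR^*(\wh S_\gamma,K)=\sum_j\frac{v\tau_j^2}{v+\tau_j^2}.
$$
The infimum is attained at $\gamma_j=(1-\mu\sqrt{a_j})_+$ for some $\mu>0$. For $K=W^k_r$ there are $O(n^{1/(2k+1)})$ nonzero weights, and both this infimum and $G_n(K)$ equal $(R^*_{k,r}+o(1))\,n^{-2k/(2k+1)}$.
\end{lemma}

\subsection{Comparison of the two terms in \eqref{formula}}

\begin{lemma}\label{A:width}
For every $K\in\cK$ one has $\Delta_n(K)\le C(1+\delta_n/\sqrt v)\,G_n(K)$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume that $G=G_n(K)>0$. Put $m=\lceil2G/v\rceil$. We claim that $K$ lies within a distance $h$ of an affine space of dimension at most $m-1$, where $h^2\le8\pi^2mG$. This is clear if $\dim K<m$.

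Otherwise we use a classical device from the theory of widths. Take an $m$-dimensional simplex of maximal volume in $K$, and let $h$ be its least height. By maximality, $K$ lies within $h$ of the affine hull of the corresponding facet. The barycentric coordinates $\lambda_0,\dots,\lambda_m$ have gradients of length at most $1/h$.

Let $\lambda_1,\dots,\lambda_m$ be independent with density $2m\sin^2(\pi m\lambda)$ on $[0,1/m]$. This density has Fisher information $4\pi^2m^2$. We obtain a prior on the simplex whose Fisher information matrix ${\cal I}$, in orthonormal coordinates, has trace at most $4\pi^2m^3/h^2$. The van Trees inequality \cite{GL} gives $G\ge m^2/(m/v+{\rm tr}\,{\cal I})$. Therefore
$$
\frac1G\le\frac1{mv}+\frac{4\pi^2m}{h^2}\le\frac1{2G}+\frac{4\pi^2m}{h^2},
$$
which proves the claim.

Use the projection estimator on this affine space, approximating its basis by trigonometric polynomials. It gives $M_n(K,\sigma/\delta_n)\le(m-1)v/\delta_n+h^2$, so
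$$
\Delta_n(K)\le2G+8\pi^2\delta_nG\,(1+2G/v).
$$
This suffices if $G\le\sqrt v$. If $G>\sqrt v$, use $\Delta_n(K)\le\delta_n$.
\end{proof}

\end{document}
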